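\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\TT}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\sL}{\mathscr L}
\newcommand{\LO}{\Lambda_{\mathcal O}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fN}{\mathfrak N}
\newcommand{\bL}{\mathbf L}
\newcommand{\mix}{\mathrm{mix}}
\newcommand{\tor}{\mathrm{tor}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Char}{char}
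\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{A $p$-adic Waldspurger formula and an Iwasawa main conjecture at inert supersingular primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E/\Q$ be an elliptic curve and $K$ an imaginary quadratic field satisfying the Heegner hypothesis. Let $p\ge5$ be a supersingular prime which is inert in $K$ and prime to its class number. We construct an element $\sL_E$ of the anticyclotomic Iwasawa algebra which plays the role that the Bertolini--Darmon--Prasanna $p$-adic $L$-function plays at split primes.
\begin{itemize}
\item[1.] Up to local periods independent of $E$, it interpolates square roots of central values at characters of infinite order, and logarithms of Heegner points at characters of finite order.
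\item[2.] It is the local coordinate at $p$ of the minus Heegner class.
\item[3.] For semistable $E$, under a ramification hypothesis, its square generates the characteristic ideal of a new Selmer group with mixed signs.
\end{itemize}
This answers a question of Burungale, B\"uy\"ukboduk and Lei. The main tool is a theory of Coleman power series on the Lubin--Tate deformation disc.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Under the Heegner hypothesis, the anticyclotomic twists of an elliptic curve are of two kinds. Those of finite order have root number $-1$ and are governed by Heegner points. Those of infinite order have root number $+1$ and are governed by central $L$-values. At a split prime, one $p$-adic $L$-function sees both kinds and satisfies a main conjecture. This article constructs such a function at inert supersingular primes.

Let $E/\Q$ be an elliptic curve of conductor $N$. Let $K$ be an imaginary quadratic field of odd discriminant different from $-3$, with class number $h_K$. We assume throughout:
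\begin{itemize}
\item[(\textbf{H})] Every prime dividing $N$ splits in $K$.
\item[(\textbf{in})] The prime $p\ge5$ is inert in $K$, does not divide $h_K$, and is of good supersingular reduction for $E$.
\end{itemize}
Let $K_\infty=\bigcup K_m$ be the anticyclotomic $\Z_p$-extension, with $[K_m:K]=p^m$ and Galois group $\Gamma$. Let $\cO$ be the ring of integers of $\Phi=K_p$. Set $\Lambda=\Z_p[[\Gamma]]$ and $\LO=\cO[[\Gamma]]$.

When $p$ splits in $K$, Bertolini, Darmon and Prasanna \cite{BDP} interpolated the central values and proved a $p$-adic Waldspurger formula for the resulting function. Castella and Hsieh \cite{CH} identified its square root with a local coordinate of the $\Lambda$-adic Heegner class. Through this identity, the Heegner point main conjecture is equivalent to a main conjecture for the $p$-adic $L$-function \cite{Wan,BCK,CW}. The function is built from Serre--Tate expansions at ordinary CM points, and the Selmer group is relaxed at one prime above $p$ and strict at the other. Neither construction makes sense when $p$ is inert.

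For inert supersingular $p$, Burungale, B\"uy\"ukboduk and Lei \cite{BBL} defined plus/minus Heegner classes and proved the minus Heegner point main conjecture for semistable curves; see also \cite{BLV}. In \cite[\S1.3.1]{BBL} they ask for a $p$-adic $L$-function or a $p$-adic Waldspurger formula that is tied to Selmer groups and has a main conjecture. We provide these under (\textbf{H}) and (\textbf{in}).

\subsection{Main results}
Class field theory identifies $\Gamma$ with a quotient of $\cO^\times/\Z_p^\times$; see \eqref{eq:Gamma}. A character $\chi:\Gamma\to\overline\Q_p^\times$ is \emph{algebraic of type $J\in\Z$} if
\[
\chi(t)=(t/\bar t)^J\nu(t)\qquad(t\in\cO^\times)
\]
with $\nu$ of finite order. Its \emph{level} $n\ge0$ is the conductor exponent of $\nu$. Such a $\chi$ is the $p$-adic avatar of an anticyclotomic Hecke character of conductor $p^n$. Let
\[
\Xi=\{\chi\text{ algebraic}:(-1)^nJ\ge0\},\qquad \Xi_\infty=\{\chi\in\Xi:J\ne0\}.
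\]
If $J\ne0$, exactly one of $\chi$ and $\chi^{-1}$ lies in $\Xi_\infty$. The two twists have the same $L$-function, so $\Xi_\infty$ accounts for all central values of infinite order twists along $\Gamma$.

\subsubsection{The $p$-adic $L$-function}
For $\chi\in\Xi_\infty$, let $\Theta(E,\chi)\in\overline\Q$ be the toric sum \eqref{eq:Theta}. It is a $\chi$-weighted sum of Shimura--Maass derivatives of the newform of $E$ at Heegner points, divided by a CM period. Waldspurger's formula reads
\begin{equation}\label{eq:Wald}
|\Theta(E,\chi)|^2=C_\chi\cdot L(E/K,\chi,1),
\end{equation}
with $C_\chi>0$ independent of $E$. Let $y_n\in E(K[p^n])$ be the Heegner point of conductor $p^n$ fixed in \S\ref{ss:constr}, and let $y_K=\Tr_{K[1]/K}y_0$.

\begin{theorem}\label{thm:A}
There are local periods $\delta_\chi\in\overline\Q_p$, for $\chi\in\Xi$, which do not depend on $E$ and are non-zero whenever $\chi$ has infinite order or even level, with the following property. For every $E$ satisfying {\rm(\textbf H)} and {\rm(\textbf{in})}, there is a unique $\sL_E\in\LO$ such that:
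\begin{itemize}
\item[i)] For $\chi\in\Xi_\infty$, we have $\delta_\chi\cdot\sL_E(\chi)=\Theta(E,\chi)$.
\item[ii)] For $\chi$ of finite order and level $n$, we have
\[
\delta_\chi\cdot\sL_E(\chi)=\sum_{\sigma\in\Gal(K[p^n]/K)}\chi(\sigma)^{(-1)^{n+1}}\log_{\omega_E}(\sigma y_n).
\]
In particular, at the trivial character, $\sL_E(\mathbf 1)=p^{-1}\log_{\omega_E}(y_K)$.
\end{itemize}
\end{theorem}

The local periods cancel when two curves are compared. For a positive multiple $j$ of $p+1$, put $\chi_j(t)=(t/\bar t)^j$. This character has level $0$ and lies in $\Xi_\infty$.

\begin{corollary}
Let $E'$ be a second curve satisfying {\rm(\textbf H)} and {\rm(\textbf{in})}, whose Heegner point $y_K'$ has infinite order. As $j$ tends $p$-adically to $0$,
\[
\frac{\Theta(E,\chi_j)}{\Theta(E',\chi_j)}\longrightarrow\frac{\log_{\omega_E}(y_K)}{\log_{\omega_{E'}}(y'_K)}.
\]
\end{corollary}
\begin{proof}
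The ratio equals $\sL_E(\chi_j)/\sL_{E'}(\chi_j)$. Moreover $\chi_j\to\mathbf 1$ and $\sL_{E'}(\mathbf 1)\neq0$.
\end{proof}

\subsubsection{Main conjecture}
The formal group of $E$ over $\cO$ is a Lubin--Tate group. Hence $T_pE\otimes\cO$ is a sum of two characters of $G_\Phi$. These will take the place of the two primes above $p$. The local Iwasawa cohomology of each character is a sum of a plus line and a minus line. Taking the plus line for the first and the minus line for the second defines a \emph{mixed Selmer group} over $K_\infty$ (see \S\ref{sec:Sel}). Write $X^{\mix}$ for its Pontryagin dual.

\begin{conj}\label{conj}
The $\LO$-module $X^{\mix}$ is torsion, and $\Char(X^{\mix})=(\sL_E)^2$ as ideals of $\LO$.
\end{conj}

Let $S^-$ and $X^-$ be the compact minus Selmer group and the dual of the discrete minus Selmer group of \cite{BBL}, with scalars extended to $\cO$. Let $\kappa^-\in S^-$ be the minus Heegner class. The minus Heegner point main conjecture asserts that $X^-$ has rank one and that
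\begin{equation}\label{eq:HPMC}
\Char(X^-_{\tor})=\Char(S^-/\LO\kappa^-)^2.
\end{equation}
It is proved in \cite[Theorem 1.3]{BBL} under the following hypothesis.
\begin{itemize}
\item[(\textbf{ram})] The integer $N$ is square-free, and $E[p]$ is ramified at every prime dividing $N$.
\end{itemize}

\begin{theorem}\label{thm:B}
Assume {\rm(\textbf H)} and {\rm(\textbf{in})}.
\begin{itemize}
\item[i)] We have $\sL_E\ne0$. The module $X^{\mix}$ is torsion, and $S^-$ and $X^-$ have rank one.
\item[ii)] We have
\[
\Char(X^{\mix})\cdot\Char(S^-/\LO\kappa^-)^2=(\sL_E)^2\cdot\Char(X^-_{\tor}).
\]
Thus Conjecture \ref{conj} is equivalent to the minus Heegner point main conjecture.
\item[iii)] If {\rm(\textbf{ram})} holds, then Conjecture \ref{conj} is true.
\end{itemize}
\end{theorem}

At every $\chi\in\Xi_\infty$, the mixed local condition specializes to the Bloch--Kato condition. This has the following consequence. Let $\cO_\chi$ be the ring of integers of the extension of $\Phi$ generated by the values of $\chi$, and put $W_\chi=E[p^\infty]\otimes\cO_\chi(\chi)$.

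\begin{corollary}\label{cor:BK}
Assume in addition {\rm(\textbf{ram})}. For every $\chi\in\Xi_\infty$, the Bloch--Kato Selmer group satisfies
\[
\mathrm{Fitt}_{\cO_\chi}H^1_f(K,W_\chi)^\vee=\big(\Theta(E,\chi)/\delta_\chi\big)^2\,\cO_\chi.
\]
In particular, it is finite if and only if $L(E/K,\chi,1)\ne0$.
\end{corollary}

\subsection{Strategy}
Heegner points of $p$-power conductor lie in supersingular residue discs of $X_0(N)$. Each such disc is uniformized by the Lubin--Tate deformation disc $\cD$. The modular parametrization therefore gives maps from $\cD$ to a Lubin--Tate group $\cF$, and they are killed by the Hecke correspondence at $p$ because $a_p(E)=0$.

We study the module of \emph{all} maps $\cD\to\cF$ with this property. It does not depend on $E$, and $\cO^\times$ acts on it. The key result, Theorem \ref{thm:Col}, is that its invariants under the roots of unity form a free $\LO$-module of rank one, isomorphic to the minus local condition. We define $\sL_E$ as the coordinate of the modular parametrization in this module.

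One power series can then be read in two ways. Its values at CM points are Heegner points, which gives Theorem \ref{thm:A}(ii) and a reciprocity law for $\kappa^-$. Its higher Taylor coefficients at the same points are Shimura--Maass derivatives, which gives Theorem \ref{thm:A}(i). The periods $\delta_\chi$ are the corresponding readings of a generator. Theorem \ref{thm:B} follows from the reciprocity law by global duality.

\subsection{Related works}
The idea of producing local points by evaluating a modular parametrization at the quasi-canonical lifts of Gross \cite{Gro} is due to Burungale, Kobayashi and Ota \cite{BKO1}. They used it to prove Rubin's conjecture \cite{Rub87}. We keep the whole power series rather than its values, in the spirit of Coleman \cite{Col}. Local periods of a similar nature occur in Rubin's $p$-adic $L$-function for CM curves \cite{Rub87,BKO2}; see \cite{BKNO2} for CM curves at ramified primes.

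The division by $\widetilde\omega_m^+$ in \S\ref{sec:Col} goes back to Pollack and Kobayashi \cite{Pol,Kob}. The link between Taylor coefficients and Shimura--Maass derivatives is classical (cf.\ \cite{Mor}). Signs that differ at the two primes above a split $p$ were considered by Kim \cite{Kim}. The duality argument of \S\ref{ss:proofB} follows the split case \cite{Wan,BCK}. Corollary \ref{cor:BK} uses the local sign decomposition from the preprint \cite{BKNO}; no other result here depends on it.

Andreatta and Iovita \cite{AI} and Kriz \cite{Kri} constructed $p$-adic $L$-functions at non-split primes by interpolating differential operators, and proved $p$-adic Waldspurger formulas for them. Their functions are locally analytic or continuous in the weight, and are not given by elements of the Iwasawa algebra. They interpolate toric sums of the kind considered here. Theorem \ref{thm:A} and Proposition \ref{prop:rec} show that these sums are values of a local coordinate of $\kappa^-$, up to a factor independent of $E$.

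\subsubsection{Outlook}
We do not evaluate $\delta_\chi$ for $\chi\ne\mathbf 1$. So Corollary \ref{cor:BK} expresses the order of the Selmer group through the central value only up to this local constant. We treat only modular curves, whereas \cite{BBL} allows Shimura curves. Hypothesis (\textbf{ram}) enters Theorem \ref{thm:B} only through \eqref{eq:HPMC}.

\subsection{Organization}
Section \ref{sec:not} fixes notation, and Section \ref{sec:Col} develops the Coleman power series. Section \ref{sec:Lp} constructs $\sL_E$ and proves Theorem \ref{thm:A}. Section \ref{sec:Sel} defines the Selmer groups. Section \ref{sec:MC} proves Theorem \ref{thm:B} and Corollary \ref{cor:BK}.

\section{Notation}\label{sec:not}

Regard $K$ as a subfield of $\overline\Q$, and fix embeddings of $\overline\Q$ into $\CC$ and $\overline\Q_p$. Let $\FF$ be the residue field of $\cO$, and $\Delta\subset\cO^\times$ the group of roots of unity. Put $\cO_n=\Z_p+p^n\cO$ and $\cO_{K,n}=\Z+p^n\cO_K$. For an ideal $\fa\subset\cO_K$ prime to $p$, put $\fa_n=\fa\cap\cO_{K,n}$, and let $\sigma_\fa$ be its arithmetic Artin symbol.

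Let $\cF$ be the Lubin--Tate formal $\cO$-module with $[-p](X)=-pX+X^{p^2}$. Its group law is defined over $\Z_p$. Let $\psi:G_\Phi\to\cO^\times$ give the action on its Tate module. Since $p\nmid h_K$, the prime $p$ is totally ramified in $K_\infty/K$. By class field theory, $\psi$ induces an isomorphism
\begin{equation}\label{eq:Gamma}
\Gamma\simeq\cO^\times/\Z_p^\times\Delta,\qquad \sigma_{(\alpha)}\mapsto\alpha\quad(\alpha\in\cO_K\text{ prime to }p).
\end{equation}
The completion $\Psi_m$ of $K_m$ at $p$ is the fixed field of $\cO_{m+1}^\times$. We write $\chi(\fa)$ for $\chi(\sigma_\fa)$.

Let $f$ be the newform of $E$. As $E[p]$ is irreducible, we may choose $\varphi:X_0(N)\to E$, with $\varphi(\infty)=0$, to be an optimal parametrization followed by an isogeny of degree prime to $p$. Define $\omega_E$ by $\varphi^*\omega_E=2\pi if(\tau)d\tau$. By \cite[Corollary 4.1]{Maz}, it generates the invariant differentials of $E$ over $\Z_p$.

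We have $a_p(E)=0$, so the Frobenius of $E$ over $\FF$ is $-p$. Hence $p+1$ kills $E(\FF)$, and $\widehat E$ is a Lubin--Tate group for the uniformizer $-p$. We identify $\widehat E$ with $\cF$ over $\Z_p$ so that $\log_{\omega_E}=\log_\cF$. Thus $T=T_pE$ carries operators $[a]$, for $a\in\cO$, which commute with $G_\Phi$.

Fix a topological generator $\gamma$ of $\Gamma$. Put $\omega_m=\gamma^{p^m}-1$ and $\xi_m=\omega_m/\omega_{m-1}$. For odd $m$, put
\[
\widetilde\omega_m^+=\xi_2\xi_4\cdots\xi_{m-1},\qquad \omega_m^-=\omega_m/\widetilde\omega_m^+.
\]

Let $\TT=T\otimes\Lambda$, where $g\in G_K$ acts on $\Lambda$ by $g^{-1}$, and let
\[
H=H^1(\Phi,\TT)=\varprojlim_m H^1(\Psi_m,T).
\]
The groups $H^0(\Phi,E[p])$ and $H^2(\Phi,E[p])$ vanish. So $H$ is free of rank four over $\Lambda$, and its formation commutes with base change. In particular $H/\omega_mH=H^1(\Psi_m,T)$, and restriction from $\Psi_{m-1}$ to $\Psi_m$ is multiplication by $\xi_m$. We view $\cF(\Psi_m)$ inside $H/\omega_mH$ by the Kummer map. The operators $[a]$ make $H$ a free $\LO$-module of rank two, and we write $[\lambda]$ for the action of $\lambda\in\LO$.

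Fix $c\in G_{\Q_p}\smallsetminus G_\Phi$, and let $(\ ,\ )_m$ be the Tate pairing on $H^1(\Psi_m,T)$. Define $\langle\ ,\ \rangle:H\times H\to\Lambda$ by
\[
\langle x,y\rangle\equiv\sum_{g\in\Gal(\Psi_m/\Phi)}(x,gcy)_m\,g\pmod{\omega_m}.
\]
The Tate pairing is perfect and symmetric, and $\Gal(\Psi_m/\Q_p)$ is dihedral. Hence $\langle\ ,\ \rangle$ is perfect, symmetric and $\Lambda$-bilinear. The adjoint of $[a]$ for the Weil pairing is $[\bar a]$, and $c[a]=[\bar a]c$. Therefore
\begin{equation}\label{eq:adj}
\langle[a]x,y\rangle=\langle x,[a]y\rangle.
\end{equation}

\section{Coleman power series}\label{sec:Col}

In this section we describe a maximal isotropic submodule of $H$ by power series.

\subsection{The deformation disc}
Let $\overline\cF$ be the reduction of $\cF$ over $\FF$. Its Frobenius is $-p$, so all its endomorphisms are defined over $\FF$. They form the maximal order $\cO_D=\cO\oplus\cO\Pi$ of the quaternion division algebra over $\Q_p$, where $\Pi^2=p$ and $\Pi a=\bar a\Pi$.

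Let $\cD=\mathrm{Spf}\,R$, with $R\simeq\cO[[u]]$, be the universal deformation space of the formal group $\overline\cF$ \cite{LT}. By a \emph{point} of $\cD$ we mean a point over the integers of a finite extension of $\Phi$. It is a pair $x=(G,\rho)$, where $G$ is a formal group and $\rho$ is an isomorphism from $\overline\cF$ to its reduction. The group $\cO_D^\times$ acts continuously on $\cD$ by $g(G,\rho)=(G,\rho g^{-1})$, and $\Z_p^\times$ acts trivially.

Let $C\subset G$ be a subgroup of order $p^k$, with quotient map $\pi$. Since $\overline\cF$ has only one subgroup scheme of order $p^k$, there is a unique isomorphism $\rho'$ with $\rho'\Pi^k=\bar\pi\rho$. We put $x/C=(G/C,\rho')$. This construction is transitive in $C$, and $x/G[p]=x$. For even $k$ it commutes with $\cO_D^\times$.

Given a point $x$ and a subgroup $C$ of order $p$, consider the $p+1$ points $x/C'$, where $C'$ runs over the subgroups of order $p^2$ containing $C$. We call such a family a \emph{star}. The group $\cO_D^\times$ permutes the stars.

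Fix an $\cO$-basis of the Tate module of $\cF$, and let $C_n$ be the cyclic group generated by its image in $\cF[p^n]$. Put $x_0=(\cF,\mathrm{id})$ and $x_n=x_0/C_n$. These are quasi-canonical lifts.

\begin{lemma}\label{lem:pts}\leavevmode
\begin{itemize}
\item[i)] An endomorphism $a\in\cO$ of $\overline\cF$ lifts to $x_n$ if and only if $a\in\cO_n$. The lift acts on the Lie algebra by $a$ if $n$ is even, and by $\bar a$ if $n$ is odd.
\item[ii)] For even $n$ and $g\in G_\Phi$, we have $g(x_n)=\psi(g)x_n$.
\item[iii)] For even $n\ge2$, the point $x_{n-2}$ and the points $tx_n$, for $t\in\cO_{n-1}^\times/\cO_n^\times$, form a star.
\item[iv)] The group $\cO_D^\times$ acts transitively on $\cD(\cO)$.
\end{itemize}
\end{lemma}
\begin{proof}
The Tate module of $\cF/C_n$ is $p^{-n}\cO_n\subset\Phi$, so its endomorphism ring is $\cO_n$. The endomorphism acting by $a$ on the Lie algebra reduces to $\Pi^na\Pi^{-n}$. This gives (i).

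For even $n$ and $t\in\cO^\times$, the map $[t]$ identifies $tx_n$ with $x_0/tC_n$. Since $g(C_n)=\psi(g)C_n$, we get (ii). The subgroups of order $p^n$ containing $C_{n-1}$ are $p^{-1}C_{n-2}$ and the $tC_n$ with $t\in\cO_{n-1}^\times/\cO_n^\times$. This gives (iii).

On any lift of $\overline\cF$ to $\cO$, we have $[-p](X)\equiv X^{p^2}\bmod p$. The lift is therefore a Lubin--Tate group for $-p$, hence isomorphic to $\cF$. This gives (iv).
\end{proof}

Let $\mathfrak m_R$ be the maximal ideal of $R$. The group $\cF(\mathfrak m_R)$ is a compact $\cO$-module, whose elements we regard as maps $\cD\to\cF$.

\begin{defn}
Let $\cM\subset\cF(\mathfrak m_R)$ consist of those $P$ whose values on every star have sum zero in $\cF$.
\end{defn}

This is a closed $\cO$-submodule, stable under $P\mapsto P\circ g$ for $g\in\cO_D^\times$. Let $t\in\cO^\times$ act by $P\mapsto P\circ t$. By \eqref{eq:Gamma}, the invariants $\cM^\Delta$ form a $\LO$-module. Write $e_\Delta:\cM\to\cM^\Delta$ for the averaging projector.

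\subsection{Modular elements}
A \emph{framed curve} is a triple $s=(\bar A,C,\beta)$. Here $\bar A/\FF$ is an elliptic curve with Frobenius $-p$, the subgroup $C\subset\bar A$ is cyclic of order $N$, and $\beta$ is an isomorphism from $\overline\cF$ to the formal group of $\bar A$. As Frobenius is a scalar, all subgroups of $\bar A$ and all such isomorphisms are defined over $\FF$. Every supersingular curve is isogenous to the reduction of $E$. So every supersingular point of $X_0(N)$ underlies a framed curve.

By the Serre--Tate theorem, $s$ determines an elliptic curve over $R$ with a cyclic subgroup of order $N$, hence a point $\theta_s\in X_0(N)(R)$. The map $\varphi$ extends to the smooth models over $\Z_p$. Since $p+1$ kills $E(\FF)$, there is a unique $P_s\in\cF(\mathfrak m_R)$ with
\[
(p+1)P_s=(p+1)\varphi(\theta_s).
\]
The definition of the action on $\cD$ gives
\begin{equation}\label{eq:equiv}
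P_{(\bar A,C,\beta g)}=P_s\circ g\qquad(g\in\cO_D^\times).
\end{equation}

\begin{lemma}
We have $P_s\in\cM$.
\end{lemma}
\begin{proof}
Let $A_x$ be the lift of $\bar A$ at $x$. If $C'\subset A_x$ has order $p^2$, then $A_x/C'$ reduces to $\bar A/\bar A[p]\simeq\bar A$. This identification preserves $C$, so $A_x/C'$ with its level structure is $\theta_s(x/C')$. Hence $\theta_s$ maps a star to a divisor of the form $T_p(y)$. The images under $\varphi$ add up to $a_p(E)\varphi(y)=0$.
\end{proof}

\begin{lemma}\label{lem:P0}
There is $P_0\in\cM^\Delta$ with $\log_\cF P_0(x_0)=p$.
\end{lemma}
\begin{proof}
The reduction of $f$ modulo $p$ is a non-zero form of weight $2$. If it vanished at every supersingular point, its quotient by the Hasse invariant would be a non-zero holomorphic form of weight $3-p<0$. So $f$ is non-zero at some framed curve $s$.

By the Kodaira--Spencer isomorphism, $d\log_\cF P_s=\theta_s^*\varphi^*\omega_E$ is a unit multiple of $du$. Thus the linear coefficient of the power series $P_s(u)$ is a unit. One of its values at $u=0$ and $u=p$ therefore lies in $p\cO^\times$. By Lemma \ref{lem:pts}(iv), that point is $gx_0$ for some $g\in\cO_D^\times$. Since $\Delta$ fixes $x_0$, a unit multiple of $e_\Delta(P_s\circ g)$ has the required value.
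\end{proof}

The module $\cM$ does not involve $E$. We fix one $P_0$ and use it for all curves.

\subsection{The structure theorem}
\begin{theorem}\label{thm:Col}
The $\LO$-module $\cM^\Delta$ is free with basis $P_0$. For each $P\in\cM^\Delta$ there is a unique $\kappa(P)\in H$ with
\begin{equation}\label{eq:kappa}
\widetilde\omega_m^+\,\kappa(P)\equiv(-1)^{(m+1)/2}P(x_{m+1})\pmod{\omega_m}\qquad\text{for all odd }m\ge1.
\end{equation}
The map $\kappa$ is $\LO$-linear and injective. Its image $H^-$ is a direct summand of $H$, equal to its own orthogonal complement.
\end{theorem}
\begin{proof}
Put $d_m=(-1)^{(m+1)/2}P(x_{m+1})$ for odd $m\ge-1$. By Lemma \ref{lem:pts}(ii) and (iii), for $m\ge1$ we have $d_m\in\cF(\Psi_m)$ and
\[
\Tr_{\Psi_m/\Psi_{m-1}}d_m=d_{m-2}.
\]
Let $k_1\in H$ lift $d_1$. Suppose that $m\ge3$ and that $\widetilde\omega^+_{m-2}k_{m-2}$ lifts $d_{m-2}$. Then $d_m\equiv\widetilde\omega_m^+k_{m-2}$ modulo $\omega_{m-1}=\widetilde\omega_m^+\omega^-_{m-2}$. So $d_m$ has a lift $\widetilde\omega_m^+k_m$ with $k_m\equiv k_{m-2}\bmod\omega_{m-2}^-$. The limit of the $k_m$ satisfies \eqref{eq:kappa}.

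Two solutions differ by an element of $\bigcap_m\omega_m^-H=0$. This proves uniqueness. Linearity follows, because $P\mapsto d_m$ is $\LO$-linear. If $\kappa(P)=0$, then $P\in\cO[[u]]$ vanishes at infinitely many points $x_n$. So $P=0$ by Weierstrass preparation.

The group $\cF(\Psi_m)$ is stable under $c$ and isotropic for the Tate pairing. Hence, for $P,P'\in\cM^\Delta$ and odd $m$,
\[
(\widetilde\omega_m^+)^2\langle\kappa(P),\kappa(P')\rangle\equiv0\pmod{\omega_m}.
\]
Thus $\langle\kappa(P),\kappa(P')\rangle$ is divisible by $\xi_m$ for every odd $m$, and so it is zero.

Put $e=\kappa(P_0)$. Modulo $\gamma-1$ it equals $P_0(x_0)$, whose image in $H^1(\Phi,E[p])$ is non-zero. So $e$ belongs to a $\LO$-basis of $H$. Then $[\LO]e$ is an isotropic direct summand of half the rank of $H$, and therefore equals its orthogonal complement. The image of $\kappa$ is isotropic and contains $[\LO]e$, so the two are equal. As $\kappa$ is injective, $P_0$ is a basis of $\cM^\Delta$.
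\end{proof}

\section{The $p$-adic $L$-function}\label{sec:Lp}

We now define $\sL_E$ and compute its values at the characters in $\Xi$.

\subsection{Construction}\label{ss:constr}
Since $p$ is inert in $K$, there is a curve $\bar A/\FF$ with Frobenius $-p$ and an embedding $\iota:\cO_K\to\mathrm{End}(\bar A)$. After replacing $\iota$ by its conjugate if necessary, the Skolem--Noether theorem gives an $\cO_K$-linear isomorphism $\beta$ from $\overline\cF$ to the formal group of $\bar A$. We fix $(\bar A,\iota,\beta)$ independently of $E$.

Choose an ideal $\fN$ with $\cO_K/\fN\simeq\Z/N\Z$. For an integral ideal $\fa$ prime to $pN$, let $s_\fa$ be the image of $(\bar A,\bar A[\fN],\beta)$ under the isogeny $\bar A\to\bar A/\bar A[\fa]$. Abbreviate $\theta_{s_\fa}$ and $P_{s_\fa}$ to $\theta_\fa$ and $P_\fa$. By \eqref{eq:equiv},
\begin{equation}\label{eq:princ}
P_{\alpha\fa}=P_\fa\circ\alpha\qquad(\alpha\in\cO_K\text{ prime to }pN).
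\end{equation}

\begin{defn}
Define $\sL_E\in\LO$ by the identity
\[
\sum_{[\fa]\in\Pic(\cO_K)}\sigma_\fa^{-1}\,e_\Delta P_\fa=\sL_E\cdot P_0\qquad\text{in }\cM^\Delta.
\]
\end{defn}

By \eqref{eq:Gamma} and \eqref{eq:princ}, the sum is independent of the representatives.

Let $A_n$ be the lift of $\bar A$ at $x_n$. By Lemma \ref{lem:pts}(i), its endomorphism ring is $\iota(\cO_{K,n})$. In particular it is defined over $\overline\Q$. The element $\iota(\alpha)$ acts on its Lie algebra by $\alpha$ for even $n$, and by $\bar\alpha$ for odd $n$. So $y_n=\varphi(\theta_{(1)}(x_n))$ is a Heegner point of conductor $p^n$. The curve underlying $\theta_\fa(x_n)$ is $A_n/A_n[\iota(\fa_n)]$. The theory of complex multiplication therefore gives
\begin{equation}\label{eq:CM}
\varphi(\theta_\fa(x_n))=\sigma_\fa^{(-1)^n}y_n.
\end{equation}

\subsection{Taylor coefficients}
Fix $n$. Write $A_n(\CC)=\CC/L_n$, and put $U=\Q L_n$. A \emph{pair} is a chain $\bL=(L\subset L')$ of lattices in $U$ with $L'/L$ cyclic of order $N$. We view modular forms of weight $k$ on $\Gamma_0(N)$ as functions of such chains, homogeneous of degree $-k$.

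For $|z|<1$, put $L(z)=\{l+z\bar l:l\in L\}$. This identifies the unit disc with the space of oriented complex structures on $U\otimes\mathbb R$. A pair $\bL$ defines a holomorphic map $z\mapsto\bL(z)$ from the disc to $X_0(N)(\CC)$. Let $\omega_\bL$ be the pull-back of $\varphi^*\omega_E$ along this map, and let $\partial$ be the Shimura--Maass operator. Then
\begin{equation}\label{eq:Taylor}
\omega_\bL=d\sum_{j\ge1}a_j(\bL)z^j,\qquad a_j(\bL)=\frac{(4\pi\vol L)^j}{j!}\,(\partial^{j-1}f)(\bL).
\end{equation}
Indeed, take an oriented basis $l_1,l_2$ of $L$. Substituting $\tau=(l_1+z\bar l_1)/(l_2+z\bar l_2)$ gives $\omega_\bL=4\pi\vol(L)f(\bL(z))\,dz$. The derivatives in $z$ at $0$ are given by the powers of the vector field $\bar l_1\frac{\partial}{\partial l_1}+\bar l_2\frac{\partial}{\partial l_2}$. This vector field kills $\vol L$, and acts as $4\pi\vol(L)\,\partial$ on smooth forms of any weight.

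By homogeneity, for $\alpha\in K^\times$ we have
\begin{equation}\label{eq:homog}
a_j(\iota(\alpha)^{-1}\bL)=(\alpha/\bar\alpha)^{(-1)^nj}\,a_j(\bL).
\end{equation}

Call $\bL$ \emph{admissible} if $L\otimes\Z_p=L_n\otimes\Z_p$. An admissible pair amounts to a prime-to-$p$ quasi-isogeny from $A_n$, together with a cyclic subgroup of order $N$ in the target. By reduction it defines a framed curve $s(\bL)$. For example, $s_\fa=s(\bL_\fa)$, where
\[
\bL_\fa=\big(\iota(\fa_n)^{-1}L_n\subset\iota(\fa_n\fN_n)^{-1}L_n\big).
\]

\begin{lemma}\label{lem:w}
There are a formal parameter $w$ of the generic fibre of $\cD$ at $x_n$ and a period $\Omega_n\in\CC^\times$, both independent of $E$, with the following properties. For $P\in\cM$, write $\log_\cF P=\sum_{j\ge0}b_j(P)w^j$ for the expansion at $x_n$.
\begin{itemize}
\item[i)] For $t\in\cO_n^\times$, we have $b_j(P\circ t)=(t/\bar t)^{(-1)^nj}\,b_j(P)$.
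\item[ii)] For admissible $\bL$ and $j\ge1$, the number $b_j(P_{s(\bL)})$ is algebraic and equals $\Omega_n^{-j}a_j(\bL)$.
\end{itemize}
\end{lemma}
\begin{proof}
For an elliptic curve $A$ in characteristic zero, let $\Def(A)$ be its formal deformation space. A quasi-isogeny $\phi:A\to A'$ induces an isomorphism $\phi_*:\Def(A)\to\Def(A')$, compatible with extension of the base field.

Over $\CC$, the function $z$ is a parameter on every $\Def(\CC/L)$, and the quasi-isogenies induced by the identity of $\CC$ preserve it. We have $(\lambda^{-1}L)(z)=\lambda^{-1}L(z\lambda/\bar\lambda)$. Hence $\iota(\alpha)_*$ multiplies $z$ by $(\alpha/\bar\alpha)^{(-1)^n}$.

A formal automorphism whose multiplier is not a root of unity has a linearizing parameter over its field of definition, unique up to a scalar. Apply this to one such $\iota(\alpha)_*$. We find $\Omega_n\in\CC^\times$ such that $w=\Omega_nz$ is a parameter of $\Def(A_n)$ defined over $\overline\Q$.

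The universal curve over $R$ identifies the formal neighbourhood of $x_n$ in the generic fibre with $\Def(A_n)$ over $\overline\Q_p$. Let $\alpha\in\cO_{K,n}$ be prime to $p$. Then $\iota(\alpha)$ lifts, over all of $\cD$, to an isogeny from the curve at $x$ to the curve at $\alpha x$. So $\alpha$ acts on this neighbourhood by $\iota(\alpha)_*$. This proves (i) for such $\alpha$, and they are dense in $\cO_n^\times$.

The quasi-isogeny $\phi$ attached to $\bL$ also extends over $\cD$. Hence the germ of $d\log_\cF P_{s(\bL)}$ at $x_n$ is the pull-back of $\varphi^*\omega_E$ along
\[
\Def(A_n)\xrightarrow{\ \phi_*\ }\Def(\CC/L)\longrightarrow X_0(N).
\]
This formal differential is defined over $\overline\Q$, and over $\CC$ it is $\omega_\bL$. So (ii) follows from \eqref{eq:Taylor}.
\end{proof}

\subsection{Interpolation formulas}
Let $\chi\in\Xi$ have type $J$ and level $n$, and put $j=(-1)^nJ\ge0$. For $j\ge1$, define
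\begin{equation}\label{eq:Theta}
\Theta(E,\chi)=\Omega_n^{-j}\sum_{[\fa_n]\in\Pic(\cO_{K,n})}\chi(\fa)^{-1}a_j(\bL_\fa).
\end{equation}
By \eqref{eq:Taylor}, this is a non-zero constant independent of $E$ times
\[
\sum_{[\fa_n]}\chi(\fa)^{-1}\,\mathrm N\fa^{-j}\,(\partial^{j-1}f)(\bL_\fa).
\]
By \cite[Theorem 5.1]{BDP}, the squared absolute value of this sum is $L(E/K,\chi,1)$ times a positive constant depending only on $L_n$, $n$ and $j$. For odd $n$, that theorem is applied to $\chi^{-1}$ and $\overline\fN$. This is \eqref{eq:Wald}.

For $P\in\cM$, put
\[
D_\chi(P)=\sum_{t\in\cO^\times/\cO_n^\times}\chi(t)^{-1}\,b_j(P\circ t),\qquad\text{and set}\qquad\delta_\chi=D_\chi(P_0).
\]
The sum is well defined by Lemma \ref{lem:w}(i). The number $\delta_\chi$ is independent of $E$, and $\delta_{\mathbf 1}=p$.

\begin{proposition}\label{prop:interp}
The formulas of Theorem \ref{thm:A} hold.
\end{proposition}
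\begin{proof}
The functional $D_\chi$ is continuous. It is $\cO$-linear, because $\log_\cF\circ[a]=a\log_\cF$. It satisfies $D_\chi(P\circ t)=\chi(t)D_\chi(P)$ for $t\in\cO^\times$. Therefore
\begin{equation}\label{eq:Dchi}
D_\chi\circ e_\Delta=D_\chi,\qquad D_\chi(\lambda P_0)=\lambda(\chi)\,\delta_\chi\quad(\lambda\in\LO).
\end{equation}
Apply $D_\chi$ to the definition of $\sL_E$. Use \eqref{eq:princ} and the exact sequence
\[
1\to\cO^\times/\cO_n^\times\to\Pic(\cO_{K,n})\to\Pic(\cO_K)\to1.
\]
The result is
\[
\delta_\chi\cdot\sL_E(\chi)=\sum_{[\fa_n]\in\Pic(\cO_{K,n})}\chi(\fa)^{-1}\,b_j(P_\fa).
\]
For $j\ge1$, the right side is $\Theta(E,\chi)$ by Lemma \ref{lem:w}(ii). For $j=0$, we have $b_0(P_\fa)=\log_{\omega_E}\varphi(\theta_\fa(x_n))$, and we conclude by \eqref{eq:CM}.
\end{proof}

\subsection{Non-vanishing of the local periods}
\begin{proposition}\label{prop:nonzero}
If $\chi\in\Xi$ has infinite order or even level, then $\delta_\chi\ne0$.
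\end{proposition}
\begin{proof}
Suppose first that $\chi$ has finite order and even level $n=m+1\ge2$. Then $\chi$ has order $p^m$, so $\widetilde\omega_m^+(\chi)\neq0$. Recall that $\kappa(P_0)$ belongs to a $\LO$-basis of $H$. By \eqref{eq:kappa}, the $\chi$-component of $P_0(x_n)$ is non-zero. The logarithm is a $\Phi[\Gamma]$-isomorphism $\cF(\Psi_m)\otimes\Q\simeq\Psi_m$. Hence
\[
\delta_\chi=(p+1)\sum_{g\in\Gal(\Psi_m/\Phi)}\chi(g)^{-1}g\big(\log_\cF P_0(x_n)\big)\ne0.
\]

Now let $j\ge1$, and suppose that $\delta_\chi=0$. By Theorem \ref{thm:Col} and \eqref{eq:Dchi}, $D_\chi$ vanishes on all of $\cM$.

For admissible $\bL$ and $t\in\cO^\times$, let $\bL^t$ be the pair that agrees with $\bL$ away from $p$ and equals $\iota(t)(L_n\otimes\Z_p)$ at $p$. Let $\alpha\in\cO_K$ be prime to $p$. Then $\iota(\alpha)^{-1}\bL^\alpha$ is admissible, and \eqref{eq:equiv} gives
\[
P_{s(\bL)}\circ\alpha=P_{s(\iota(\alpha)^{-1}\bL^\alpha)}.
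\]
By Lemma \ref{lem:w}(ii) and \eqref{eq:homog}, the equation $D_\chi(P_{s(\bL)})=0$ says that the coefficient of $z^{j-1}dz$ vanishes in
\[
\eta_\bL=\sum_{t\in\cO^\times/\cO_n^\times}\nu(t)^{-1}\,\omega_{\bL^t}.
\]

The group $\mathrm{GL}(U\otimes\mathbb R)^+$ acts on the disc by M\"obius transformations, and $\omega_{g\bL}=g_*\omega_\bL$ for $g\in\mathrm{GL}(U)^+$. If $g\in\mathrm{SL}(U)$ is $p$-adically close to $1$, then $g\bL$ is admissible and $\eta_{g\bL}=g_*\eta_\bL$. By weak approximation, such $g$ are dense in $\mathrm{SL}(U\otimes\mathbb R)$. So the coefficient of $z^{j-1}dz$ vanishes in every real translate of $\eta_\bL$.

The complexified Lie algebra contains the vector fields $d/dz$ and $z^2d/dz$. They send $z^idz$ to $iz^{i-1}dz$ and $(i+2)z^{i+1}dz$ respectively. Applying their powers, we see that every Taylor coefficient of $\eta_\bL$ vanishes. Thus $\eta_\bL=0$ for all admissible $\bL$. For $n=0$ this says $f=0$, which is absurd.

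Let $n\ge1$, and let $M$ be the $\cO$-lattice generated by $L_n\otimes\Z_p$. The lattices $\iota(t)(L_n\otimes\Z_p)$ run exactly once through the sublattices of $M$ with cyclic quotient of order $p^n$. These form the set $\mathbb P^1(\Z/p^n\Z)$. Consider the functions $\mu$ on this set with $\sum_t\mu(t)\omega_{\bL^t}=0$ for all admissible $\bL$. They form a space stable under $\mathrm{GL}(M)$, because $\mathrm{GL}(U)^+$ is dense in $\mathrm{GL}(U\otimes\Q_p)$. This space contains $\nu^{-1}$, which has sum zero on each fibre over $\mathbb P^1(\Z/p^{n-1}\Z)$.

The functions with sum zero on these fibres form an irreducible representation of $\mathrm{GL}(M)$. Indeed, the full permutation representation has an endomorphism algebra of dimension $n+1$, and its filtration by level has $n+1$ non-zero quotients. So our space contains the difference of two points in a fibre. That is, two distinct sublattices of index $p$ in one lattice give the same differential. In a suitable basis this reads
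\[
f\Big(\frac{\tau+b}p\Big)=f\Big(\frac{\tau+b'}p\Big)\qquad\text{with }b\not\equiv b'\bmod p.
\]
Comparing the first Fourier coefficients gives a contradiction.
\end{proof}

An element of $\LO$ is determined by its values at infinitely many characters. So Propositions \ref{prop:interp} and \ref{prop:nonzero} prove Theorem \ref{thm:A}.

\section{Selmer groups}\label{sec:Sel}

Here we define the mixed Selmer group and record the form of global duality that we need.

\subsection{Local conditions}
Put $\TT_\cO=\TT\otimes_{\Z_p}\cO$ and $H_\cO=H\otimes_{\Z_p}\cO$. From now on $\LO$ acts through the coefficients, unless we use square brackets. We have $H_\cO=H_1\oplus H_2$, where $[a]$ acts by $a$ on $H_1$ and by $\bar a$ on $H_2$. These summands are the Iwasawa cohomology groups of $\psi$ and $\bar\psi$. Each is free of rank two over $\LO$, and they are orthogonal by \eqref{eq:adj}.

Write $e=\kappa(P_0)=e_1+e_2$ with $e_i\in H_i$. By Theorem \ref{thm:Col}, $e_i$ is isotropic and belongs to a basis of $H_i$. As $p$ is odd, there is a unique isotropic $e_i'\in H_i$ with $\langle e_i,e_i'\rangle=1$. Put $H_i^-=\LO e_i$ and $H_i^+=\LO e_i'$. These are the only isotropic direct summands of rank one in $H_i$.

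\begin{defn}
The \emph{minus} and \emph{mixed} local conditions are
\[
H^-_\cO=H_1^-\oplus H_2^-,\qquad H^{\mix}=H_1^+\oplus H_2^-.
\]
\end{defn}

Each equals its own orthogonal complement.

\begin{lemma}\label{lem:same}
The module $H^-$ is the minus local condition of \cite[\S3]{BBL}.
\end{lemma}
\begin{proof}
That condition is the kernel of a Coleman map from $H$ onto $\LO$, so it has rank two over $\Lambda$. It is also the annihilator of certain $\cO[\Gamma]$-modules $\widehat E^-(\Psi_m)\subset\cF(\Psi_m)$, for odd $m$, which are killed by $\omega_m^-$.

By \eqref{eq:kappa}, $\widetilde\omega_m^+H^-$ maps into $\cF(\Psi_m)$, and hence annihilates $\widehat E^-(\Psi_m)$. Since $\widetilde\omega_m^+$ is invertible on $\widehat E^-(\Psi_m)\otimes\Q$, the module $H^-$ annihilates it too. So the kernel contains the direct summand $H^-$. Having the same rank, it equals $H^-$.
\end{proof}

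\subsection{Global duality}
Let $\Sigma$ be the first cohomology group of $\TT_\cO$ over the maximal extension of $K$ unramified outside $Np$. It is torsion-free, because $E(K)[p]=0$. Let $\mathbb A=\mathrm{Hom}(\TT_\cO,\mu_{p^\infty})$, so that $H^1(K,\mathbb A)=H^1(K_\infty,E[p^\infty]\otimes\cO)$.

\begin{defn}
For a direct summand $Y\subset H_\cO$, put $S(Y)=\{x\in\Sigma:\loc_px\in Y\}$. Let $\Sel(Y)\subset H^1(K,\mathbb A)$ consist of the classes which are locally trivial away from $p$ and annihilate $Y$ at $p$. Let $X(Y)$ be the Pontryagin dual of $\Sel(Y)$. Finally, put $X^{\mix}=X(H^{\mix})$.
\end{defn}

By Lemma \ref{lem:same}, $S^-=S(H^-_\cO)$ and $X^-=X(H^-_\cO)$.

Let $C(Y)$ be the Selmer complex \cite{Nek06} of $\TT_\cO$ with the unramified condition at $v\mid N$ and the condition $Y[-1]\to H_\cO[-1]=R\Gamma(\Phi,\TT_\cO)$ at $p$. Write $Y^\perp$ for the orthogonal complement of $Y$ under $\langle\ ,\ \rangle$.

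\begin{proposition}\label{prop:dual}\leavevmode
\begin{itemize}
\item[i)] The module $\loc_p\Sigma$ is isotropic.
\item[ii)] For $Y\subset Y'$ there is an exact sequence
\[
0\to S(Y)\to S(Y')\to Y'/Y\to X(Y)\to X(Y')\to0.
\]
\item[iii)] We have $\rank X(Y)=\rank S(Y^\perp)$ and $\Char X(Y)_{\tor}=\Char X(Y^\perp)_{\tor}$.
\end{itemize}
\end{proposition}
\begin{proof}
The element $c$ acts on $\Sigma$, and the groups $H^1(K_{m,v},T)$ are finite for $v\nmid p$. So (i) is the global reciprocity law. Part (ii) is the Poitou--Tate sequence \cite[Theorem 1.7.3]{Rub00}.

For (iii), compose the duality for Selmer complexes \cite[\S\S6.3, 8.9]{Nek06} with $c$. This gives a morphism
\[
C(Y)\longrightarrow R\mathrm{Hom}_{\LO}(C(Y^\perp),\LO)[-3].
\]
The cohomology of its cone comes from the kernel and cokernel of $\mathrm{Fr}_v-1$ on $H^1(I_v,T)_{\tor}\otimes\LO$, for $v\mid N$. By (\textbf{H}), the image of $\mathrm{Fr}_v$ in $\Gamma$ is non-trivial, so these groups are finite.

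Localize at a prime of height one. The morphism becomes an isomorphism, and the cohomology of $C(Y)$ becomes $S(Y)$ in degree $1$ and $X(Y)$ in degree $2$. The universal coefficient theorem then gives an exact sequence of localized modules
\[
0\to\mathrm{Ext}^1(X(Y^\perp),\LO)\to X(Y)\to\mathrm{Hom}(S(Y^\perp),\LO)\to0.
\]
This proves (iii).
\end{proof}

\section{The main conjecture}\label{sec:MC}

This section connects $\sL_E$ with the minus Heegner class and deduces the remaining results.

\subsection{Reciprocity law}
For odd $m$, let $z_m=\Tr_{K[p^{m+1}]/K_m}y_{m+1}$. For even $n$ we have $A_n=A_0/C_n$, so these points come from a single chain of $p$-isogenies. The minus Heegner class of \cite[\S6.3]{BBL} attached to this chain is the element $\kappa^-\in S^-$ such that, for every odd $m$,
\begin{equation}\label{eq:kminus}
\widetilde\omega_m^+\kappa^-\longmapsto(-1)^{(m+1)/2}z_m\in H^1(K_m,T).
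\end{equation}
A different choice of Heegner points changes it by a unit of $\Lambda$. Write $\overline{\sL}_E$ for the element obtained from $\sL_E$ by conjugating its coefficients.

\begin{proposition}\label{prop:rec}
We have
\[
\loc_p\kappa^-=(p+1)\,[\sL_E]\,e=(p+1)\big(\sL_E\,e_1+\overline{\sL}_E\,e_2\big).
\]
\end{proposition}
\begin{proof}
Fix an odd $m$. In the definition of $\sL_E$, choose the representatives $\fa$ so that $\sigma_\fa$ is trivial on $K_m$. This is possible by \eqref{eq:Gamma}. Then $\Gal(K[p^{m+1}]/K_m)$ is the disjoint union of the cosets of $\Delta/\mu_{p-1}$ through the $\sigma_\fa$. By Lemma \ref{lem:pts}(ii) and \eqref{eq:CM},
\[
(p+1)\,(\sL_EP_0)(x_{m+1})=\loc_pz_m\qquad\text{in }H^1(\Psi_m,T).
\]
Compare \eqref{eq:kminus} with \eqref{eq:kappa}. The uniqueness in Theorem \ref{thm:Col} gives $\loc_p\kappa^-=(p+1)\kappa(\sL_EP_0)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}\label{ss:proofB}
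By the theorem of Cornut and Vatsal \cite{CV}, for every large $m$ there is a character $\chi$ of $\Gamma$ of order $p^m$ such that the $\chi$-component of $y_{m+1}$ has infinite order. Take $m$ odd. Then $\loc_pz_m\ne0$, so $\sL_E\ne0$ by Proposition \ref{prop:rec}.

For such a $\chi$, Kolyvagin's theorem, in the form of \cite[Theorem 3.2]{Nek07}, says that $H^1_f(K,V_pE\otimes\chi^{-1})$ has dimension one. Since $\Sigma/S^-$ is torsion-free, the specialization of $S^-$ at $\chi$ injects into $H^1(K,T\otimes\chi^{-1})$. By \eqref{eq:kappa}, its image satisfies the Bloch--Kato condition at $p$. Away from $p$ this condition is empty. As $\kappa^-\neq0$, we obtain $\rank S^-=1$. By Proposition \ref{prop:dual}(iii), $\rank X^-=1$.

Put
\[
Y_0=H_2^-=H^-_\cO\cap H^{\mix},\qquad Y_1=H_1\oplus H_2^-=H^-_\cO+H^{\mix}.
\]
Then $Y_0^\perp=Y_1$. Let $x\in S(Y_1)$, and let $b$ be the coefficient of $e_1'$ in $\loc_px$. Propositions \ref{prop:dual}(i) and \ref{prop:rec} give
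\[
0=\langle\loc_px,\loc_p\kappa^-\rangle=(p+1)\,b\,\sL_E.
\]
So $b=0$. It follows that $S(Y_1)=S^-$ and $S(H^{\mix})=S(Y_0)$.

Let $\ell:S^-\to\LO$ send $x$ to the coefficient of $e_1$ in $\loc_px$, and let $Q$ be its cokernel. We have $\ell(\kappa^-)=(p+1)\sL_E\ne0$. Since $S^-$ is torsion-free of rank one, $\ell$ is injective, and
\begin{equation}\label{eq:Q}
(\sL_E)=\Char(Q)\cdot\Char(S^-/\LO\kappa^-).
\end{equation}
The kernel of $\ell$ is $S(Y_0)$, so $S(H^{\mix})=0$. By Proposition \ref{prop:dual}(iii), $X^{\mix}$ is torsion. This proves (i).

Both $H^-_\cO/Y_0$ and $Y_1/H^{\mix}$ are free on $e_1$. So Proposition \ref{prop:dual}(ii) gives exact sequences
\[
0\to Q\to X(Y_0)\to X^-\to0,\qquad 0\to Q\to X^{\mix}\to X(Y_1)\to0.
\]
As $Q$ is torsion, the first remains exact on torsion submodules. Using Proposition \ref{prop:dual}(iii) for $Y_0$, we find
\[
\Char(X^{\mix})=\Char(Q)\cdot\Char X(Y_0)_{\tor}=\Char(Q)^2\cdot\Char(X^-_{\tor}).
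\]
Together with \eqref{eq:Q}, this proves (ii). Under (\textbf{ram}), the equality \eqref{eq:HPMC} holds by \cite[Theorem 1.3]{BBL}, and (iii) follows. \qed

\subsection{Bloch--Kato Selmer groups}
Let $V$ be a two-dimensional de Rham representation of $G_{\Q_p}$ with cyclotomic determinant. Its Hodge--Tate weights are $k$ and $1-k$ for some $k\ge1$. Put $\widehat\varepsilon(V)=(-1)^{k-1}\varepsilon(V)$, where $\varepsilon(V)=\pm1$ is the local root number. We use the following form of the main theorem of \cite{BKNO}.

\begin{theorem}[Burungale--Kobayashi--Nakamura--Ota]\label{thm:BKNO}
Let $\mathcal T$ be a representation of $G_{\Q_p}$, free of rank two over $\LO$, with cyclotomic determinant and no residual invariants. Then $H^1(\Q_p,\mathcal T)$ is the direct sum of two free submodules of rank one, each isotropic for the Tate pairing. At a de Rham specialization $V$, the first specializes to the Bloch--Kato subgroup if $\widehat\varepsilon(V)=1$, and the second does if $\widehat\varepsilon(V)=-1$.
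\end{theorem}

\begin{lemma}\label{lem:BK}
For $\chi\in\Xi_\infty$, the specialization of $H^{\mix}$ at $\chi$ is $H^1_f(\Phi,T\otimes\cO_\chi(\chi^{-1}))$.
\end{lemma}
\begin{proof}
Apply Theorem \ref{thm:BKNO} to the inductions to $G_{\Q_p}$ of the two summands of $\TT_\cO|_{G_\Phi}$. By Shapiro's lemma their cohomology groups are $H_1$ and $H_2$, and the Tate pairing is $\langle\ ,\ \rangle$ up to a unit. So the two submodules in the theorem are $H_i^\pm$. At the trivial character, $\widehat\varepsilon=1$ and the Bloch--Kato subgroup is the specialization of $H_i^-$. Hence $H_i^-$ corresponds to $\widehat\varepsilon=1$.

Let $\chi$ have type $J$ and level $n$. The two specializations at $\chi$ are
\[
V_1=\mathrm{Ind}\big(\psi^{1-J}\bar\psi^{J}\nu^{-1}\big),\qquad V_2=\mathrm{Ind}\big(\psi^{-J}\bar\psi^{1+J}\nu^{-1}\big).
\]
The character $\psi/\bar\psi$ is crystalline with trivial Weil--Deligne character. So in both cases the unitarized Weil--Deligne character is $\nu^{-1}$ times the unramified quadratic character.

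Choose $\zeta\in\Delta$ with $\bar\zeta=-\zeta$. The character $\nu$ is trivial on $\Q_p^\times$, so its root number is $\nu(\zeta)$ by the theorem of Fr\"ohlich and Queyrut \cite{FQ}. As $\chi(\zeta)=1$, this equals $(-1)^J$. The unramified twist contributes $(-1)^n$. Thus $\varepsilon(V_1)=\varepsilon(V_2)=(-1)^{n+J}$.

If $n$ is even, then $J\ge1$, and the values of $k$ for $V_1$ and $V_2$ are $J$ and $J+1$. If $n$ is odd, then $J\le-1$, and they are $1-J$ and $-J$. In both cases $\widehat\varepsilon(V_1)=-1$ and $\widehat\varepsilon(V_2)=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:BK}]
By (\textbf{ram}), for $v\mid N$ the group $E[p^\infty]^{I_v}$ is divisible and $H^1(I_v,T)$ is torsion-free. So the unramified conditions commute with base change and are exactly self-dual.

The complex $C(H^{\mix})$ is perfect. Its residual cohomology vanishes in degree $0$ because $E(K)[p]=0$, and in degree $3$ by duality. It is therefore represented by a map of free modules in degrees $1$ and $2$, with cokernel $X^{\mix}$. The ranks are equal, since $S(H^{\mix})=0$ and $X^{\mix}$ is torsion. Hence Theorem \ref{thm:B}(iii) gives
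\[
\mathrm{Fitt}_{\LO}X^{\mix}=\Char(X^{\mix})=(\sL_E)^2.
\]

Now specialize at $\chi$. By base change and duality, $X^{\mix}\otimes_\chi\cO_\chi$ is the Pontryagin dual of the group of classes in $H^1(K,W_\chi)$ which are unramified away from $p$ and annihilate the specialization of $H^{\mix}$. Away from $p$ this is the Bloch--Kato condition, because $W_\chi^{I_v}$ is divisible. At $p$ it is the Bloch--Kato condition by Lemma \ref{lem:BK}. Therefore $\mathrm{Fitt}_{\cO_\chi}H^1_f(K,W_\chi)^\vee$ is generated by $\sL_E(\chi)^2$. Theorem \ref{thm:A}(i) and \eqref{eq:Wald} complete the proof.
\end{proof}

\end{document}
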